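\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs,geometry,hyperref}
\newcommand{\als}{\alpha_s}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\allowdisplaybreaks[4]

\title{Higgs boson decay to massive bottom quarks induced by top-quark Yukawa couplings:\\
all-order resummation of four towers of mass logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The part of the $H\to b\bar b$ width that is quadratic in the top-quark Yukawa coupling contains up to $2k-1$ powers of $L=\log(m_H^2/m_b^2)$ at $\cO(\als^{k+2})$, and its fixed-order series converges slowly.
We resum the four highest powers of $L$ at every order.
The result holds at leading power in $m_b$, with full colour dependence and for any number of bottom-quark pairs in the final state.
It takes the form of three coupled ordinary differential equations, whose coefficients and boundary values we obtain analytically.
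We give the four logarithms explicitly at $\cO(\als^5)$, $\cO(\als^6)$ and $\cO(\als^7)$.
The terms beyond $\cO(\als^4)$ raise the $H\to b\bar b$ width by an estimated $0.1$--$0.3\%$, which is comparable to the precision expected at future lepton colliders.
\end{abstract}

\section{Introduction}

The largest partial width of the Higgs boson is the one into bottom quarks.
Future lepton colliders aim to measure it to about $0.2\%$; see the discussions in refs.~\cite{WWW26,CCGN}.
Once the top quark is integrated out, the decay proceeds through a gluonic operator with Wilson coefficient $C_1$ and a bottom Yukawa operator with coefficient $C_2$.
The $C_2C_2$ channel is known through $\cO(\als^4)$ for massless quarks and converges well \cite{BCK,Herzog}.
The other two channels depend logarithmically on $m_b$, because a bottom quark is required in the final state.

These two channels were computed at $\cO(\als^3)$ in ref.~\cite{WWW24}.
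Wang, Wang and Wang \cite{WWW26} then obtained the $C_1C_1$ channel at $\cO(\als^4)$ and found a correction as large as the leading term.
They left the all-order behaviour of its logarithms open.
Chen, Chen, Guan and Niggetiedt \cite{CCGN} have since added the $C_1C_2$ channel at $\cO(\als^4)$.
They also evaluated the $\cO(\als^5)$ term of the $C_1C_1$ channel numerically, reported it to be about half of the preceding one, and concluded that a resummation is called for.

The closest all-order results concern mean multiplicities.
The mean number of heavy-quark pairs from gluon splitting was resummed through the second tower of logarithms in refs.~\cite{MN,Seymour}.
For light hadrons, higher accuracy has been reached from the small-$x$ structure of timelike splitting functions \cite{KVY} and from the mixing of DGLAP and BFKL detectors \cite{CCSZ,Det1,Det2}.
A decay width, however, counts an event once, however many pairs it contains.
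It differs from the mean multiplicity already in the second tower, and the fourth tower involves final states with up to four pairs.
The evolution is therefore nonlinear.

In this paper we derive this evolution and resum the terms $\als^{k+2}L^{2k-j}$, $j=1,\dots,4$, of the $C_1C_1$ channel for all $k$.
The result is given by eqs.~\eqref{eq:rge} and \eqref{eq:master}, with the boundary values \eqref{eq:bc}.
At $\cO(\als^5)$ it provides an analytic form for logarithms contained in the calculation of ref.~\cite{CCGN}.
From $\cO(\als^6)$ on it goes beyond the fixed-order calculations.

The method combines multiplicity generating functions \cite{DKMT} with the factorization of small masses \cite{MM,BM}.
It uses a colour-operator version of the Lund string length \cite{ADG}.
The linearized form of our equations describes the kind of mixing studied in refs.~\cite{CCSZ,Det1,Det2}, but we take no coefficients from those papers.
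As usual in resummation, we assume soft-collinear factorization at leading power.
One coefficient, which first matters in the fourth tower at $\cO(\als^6)$, also uses the reciprocity relation between timelike and spacelike evolution \cite{DMS,BK}.

Section~\ref{sec:frame} sets up the factorization and the power counting.
Section~\ref{sec:calc} derives and solves the evolution equations.
Numerical estimates follow in section~\ref{sec:num}, and section~\ref{sec:con} summarizes.
The appendices contain the massless input and two soft coefficients.

\section{Calculation framework}
\label{sec:frame}

We use the pole mass $m_b$ and the coupling $a=\als(\mu)/(2\pi)$ with $n_f=n_l+1$ flavours.
The dimension is $d=4+2\eta$, so that $\eta=-\epsilon$.
With $t=\log(\mu^2/m_b^2)$,
\begin{align}
\frac{da}{dt}=\eta a-b_0a^2-b_1a^3-\dots,\quad
b_0=\frac{11C_A-2n_f}{6},\quad b_1=\frac{17C_A^2-(5C_A+3C_F)n_f}{6}.
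\end{align}
Terms suppressed by powers of $m_b/m_H$ are dropped throughout.
We write
\begin{align}
\Gamma^{C_1C_1}_{H\to b\bar b}=\Gamma^{C_1C_1}_{\rm had}\,P,\qquad
P=\sum_{k\ge1}a^k(m_H)\,P_k(L),
\label{eq:defP}
\end{align}
where $P$ is the probability that the final state contains at least one bottom pair.
The hadronic width has no mass logarithms.
For physical masses and $\mu=m_H$ it reads \cite{BC,DSW}
\begin{align}
\Gamma^{C_1C_1}_{\rm had}=\frac{G_Fm_H^3\als^2}{36\sqrt2\,\pi^3}
\left[1+17.917\,\frac{\als}{\pi}+153.1\Big(\frac{\als}{\pi}\Big)^2+392.6\Big(\frac{\als}{\pi}\Big)^3+\dots\right].
\label{eq:had}
\end{align}
With $C_1^2$ factored out, its first correction is $a(\frac{73}{6}C_A-\frac73n_f)$.
Dividing the sum of the $b\bar b$ and $b\bar bb\bar b$ results of refs.~\cite{WWW24,WWW26} by the hadronic width gives
\begin{align}
P_1&=\tfrac23L-\tfrac73,\nonumber\\
P_2&=\tfrac19C_AL^3-\tfrac19(5C_A+2n_l+3)L^2
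+\left[C_A\left(\tfrac{421}{54}-\tfrac83\zeta_2\right)+C_F+\tfrac79(n_l+2)\right]L\nonumber\\
&\quad+C_A\left(\tfrac73\zeta_3+\tfrac{106}{9}\zeta_2-\tfrac{10525}{324}\right)
+C_F\left(2\zeta_3-\tfrac{19}{12}\right)+\tfrac{14}{81}n_l-\tfrac23\zeta_2-\tfrac{20}{27}.
\label{eq:P2}
\end{align}

\subsection{Factorization}

We expand the probability $1-P$ of producing \emph{no} bottom quark by regions \cite{BS}.
The hard region gives massless amplitudes $|\mathcal M_n\rangle$.
At the scale $m_b$ there is one collinear sector for each hard parton, and a soft sector sourced by their Wilson lines.
The veto on bottom quarks is the product of the vetoes in these sectors.

A collinear sector is diagonal in colour and conserves flavour.
It gives zero for a hard bottom quark, and a common factor for each hard gluon or each hard light quark.
The soft sector exponentiates.
Its exponent is scaleless unless a bottom loop is present, so it starts at $\cO(a^2)$ with colour dipoles.
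Boost invariance and the cancellation of rapidity divergences against the collinear sectors make each dipole linear in the logarithm of its mass \cite{BM,BN}.
Hence $1-P$ equals
\begin{align}
G=\frac{\sum_n\int d\Phi_n\,\langle\mathcal M_n|\,e^{x_gN_g+x_qN_q+f\Lambda}\,\delta_{N_b,0}\,|\mathcal M_n\rangle}
{\sum_n\int d\Phi_n\,\langle\mathcal M_n|\mathcal M_n\rangle},\qquad
\Lambda=-\sum_{i<j}\bT_i\!\cdot\!\bT_j\log\frac{2p_i\!\cdot\!p_j}{\mu^2},
\label{eq:G}
\end{align}
up to non-dipole terms of $\cO(a^3)$ in the exponent.
Here $N_g$ counts hard gluons, while $N_q$ and $N_b$ count hard light and bottom quarks together with their antiquarks.
All dependence on $m_b$ resides in the three numbers $x_g$, $x_q$ and $f$.
We abbreviate
\begin{align}
u=e^{x_g},\qquad S=n_l\,e^{2x_q},\qquad r=S/u .
\end{align}
The calculation below also applies without the veto, when all flavours have the same weight and $S=n_fe^{2x_q}$.
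We use that case in the appendices.

The parameters in eq.~\eqref{eq:G} are bare.
We absorb the infrared poles of the hard integrals by minimal subtraction, writing $\xi^i=\xi^i_0+\sum_ka^kz_k^i(\xi_0)$ for $\xi=(x_g,x_q,f)$.
The $z^i_k$ are pure poles in $\eta$ after expansion in $f$.
Colour conservation gives $d\Lambda/dt=-(C_AN_g+C_FN_q)/2$, and therefore
\begin{align}
\frac{d\xi^i}{dt}=\sum_{k\ge0}a^kV_k^i(\xi),\qquad
V_0=\tfrac12f\,(C_A,C_F,0),\qquad V_k^i=k\,z_k^i\big|_{1/\eta}\quad(k\ge1).
\label{eq:V}
\end{align}

\subsection{Power counting and closure}

Let $a\sim\lambda^2$ and $L\sim1/\lambda$, so that the $j$-th tower of $P$ is of order $\lambda^j$.
The leading equations will be $dx_g/dt=C_Af/2-a/3$ and $df/dt=2ax_g$.
They imply $x_g,x_q\sim\lambda$ and $f\sim\lambda^2$.
Four towers thus require $dx_g/dt$ through $\lambda^5$ and $df/dt$ through $\lambda^6$.
Since $x_q$ is always accompanied by a factor $a$, we need $dx_q/dt$ only through $\lambda^4$.

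No further operator is needed at this accuracy.
A collinear splitting $0\to1+2$ with momentum fractions $z$ and $\bar z=1-z$ changes $\Lambda$ by the number
\begin{align}
\tfrac12\Big[(\bT_1^2+\bT_2^2-\bT_0^2)\log\frac{2p_1\!\cdot\!p_2}{\mu^2}
+(\bT_0^2+\bT_1^2-\bT_2^2)\log z+(\bT_0^2+\bT_2^2-\bT_1^2)\log\bar z\Big].
\end{align}
The one-loop collinear and soft-collinear poles therefore preserve the form of eq.~\eqref{eq:G} for any $f$.
A wide-angle soft gluon gives only dipoles through first order in $f$.
Indeed, the terms connecting three different lines are antisymmetric in the two emitters, whereas the eikonal factor is symmetric.
At two loops and $f=0$, the correlated emission of two soft partons is again a sum of dipoles \cite{CG1}.
A dipole pole is a combination of $\Lambda$, $N_g$ and $N_q$.

Two kinds of terms remain.
The first is the tripole in the one-loop soft current \cite{CG2}.
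It is generated at order $a^2(u-1)\sim\lambda^5$ and so acquires a coefficient of order $\lambda^4$.
It vanishes for two and three partons, and thus affects neither the Born term nor the one-loop evolution of $\xi$.
The second kind consists of the terms of order $af^2$, $a^2f$, $a^3$ and higher.
Their rapidity logarithm is kept in $df/dt$.
The rest grows at most like the number of partons and has a coefficient of order $\lambda^5$ after integration over $t$.
Neither kind contributes to the first four towers.

\section{Analytic calculation}
\label{sec:calc}

With $\ell=\log(m_H^2/\mu^2)$, the bare and renormalized forms of eq.~\eqref{eq:G} are
\begin{align}
\log G=\big[2x_g+C_Af\ell+ag_1+a^2g_2+\dots\big]_{\xi_0}
=\big[2x_g+C_Af\ell+ah_1+a^2h_2+\dots\big]_{\xi},
\end{align}
where the $h_k$ are finite. Comparing orders, with $z_1\!\cdot\!\partial=\sum_iz_1^i\,\partial/\partial\xi^i$,
\begin{align}
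2z_1^g+C_A\ell z_1^f+h_1=g_1,\qquad
2z_2^g+C_A\ell z_2^f+h_2=g_2-z_1\!\cdot\!\partial h_1 .
\label{eq:match}
\end{align}
The same relations for $\gamma^*\to q\bar q$, whose Born term is $2x_q+C_Ff\ell$, determine $z_k^q$.

\subsection{One loop}

For three partons $\Lambda$ is a number.
The weight $e^{f\Lambda}$ then only shifts the exponent $\eta$ of each invariant $y_{ij}=2p_i\!\cdot\!p_j/m_H^2$ in the phase space.
The new exponent is $\sigma$ for a pair containing a gluon and $\rho$ for a $q\bar q$ pair:
\begin{align}
\sigma=\eta+\tfrac12C_Af,\qquad \rho=\eta+\left(C_F-\tfrac12C_A\right)f .
\end{align}
The measure is $a\cN\,dy_{12}dy_{13}$ with $\cN=e^{-\eta\gamma_E}/\Gamma(1+\eta)$.
Relative to the Born terms, the squared matrix elements are
\begin{align}
H\to ggg:&\quad \frac{2C_A}{3}\Big[\frac{(1-y_{12}y_{13}-y_{12}y_{23}-y_{13}y_{23})^2}{y_{12}y_{13}y_{23}}+\frac{2(1+2\eta)}{1+\eta}\Big],\nonumber\\
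H\to q_1\bar q_2g_3:&\quad \frac1{y_{12}}\Big[(y_{13}+y_{23})^2-\frac{2y_{13}y_{23}}{1+\eta}\Big],\nonumber\\
\gamma^*\to q_1\bar q_2g_3:&\quad C_F\Big[\frac{2y_{12}}{y_{13}y_{23}}+(1+\eta)\Big(\frac{y_{13}}{y_{23}}+\frac{y_{23}}{y_{13}}\Big)+2\eta\Big].
\end{align}
The corresponding Dirichlet integrals give
\begin{align}
T_g&=\frac{2C_A\cN\,\Gamma^3(1+\sigma)}{\sigma^2\,\Gamma(1+3\sigma)}
\Big[1-\frac{2\sigma}{1+3\sigma}+\frac{\sigma}{3(2+3\sigma)}+\frac{2\sigma^2(1+2\eta)}{3(1+\eta)(1+3\sigma)(2+3\sigma)}\Big],\nonumber\\
T_q&=\cN\,B(\rho,4+2\sigma)\,p,\qquad
p=B(1+\sigma,1+\sigma)\Big[1-\frac{1+\sigma}{(3+2\sigma)(1+\eta)}\Big],\nonumber\\
T_\gamma&=2C_F\cN\Big[\frac{\Gamma^2(\sigma)\Gamma(2+\rho)}{\Gamma(2+\rho+2\sigma)}
+(1+\eta)\frac{\Gamma(\sigma)\Gamma(2+\sigma)\Gamma(1+\rho)}{\Gamma(3+\rho+2\sigma)}\Big]+\cO(\eta).
\label{eq:T}
\end{align}
Thus $g_1$ is $ue^{\sigma\ell}T_g+re^{\rho\ell}T_q$ minus its value at $u=1$, $r=n_f$, $f=0$.
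For the photon one uses $ue^{\sigma\ell}T_\gamma$ instead.
The simple poles are the $\cO(a)$ terms of eq.~\eqref{eq:rge} below.
At $f=0$ the complete counterterms are
\begin{align}
z_1^g&=C_A(u-1)\Big(\frac1{\eta^2}-\frac{11}{6\eta}\Big)+\frac{r-n_f}{3\eta},\nonumber\\
z_1^q&=C_F(u-1)\Big(\frac1{\eta^2}-\frac{3}{2\eta}\Big),\qquad
z_1^f=\frac{2(u-1)}{\eta}.
\end{align}
At $\ell=0$, and to the orders in $\eta$ and $f$ that we need, the finite part is
\begin{align}
h_1&=H_g(u-1)+H_q(r-n_f)+f\,(K_gu+K_qr),\label{eq:h1}\\
H_g&=C_A\left[\tfrac{73}{6}-7\zeta_2+\eta\left(\tfrac{77}{6}\zeta_2+\tfrac{50}{3}\zeta_3-\tfrac{451}{12}\right)\right],\qquad
H_q=-\tfrac73+\eta\left(\tfrac{15}{2}-\tfrac73\zeta_2\right),\nonumber\\
K_g&=C_A^2\left(\tfrac{55}{12}\zeta_2+\tfrac{22}{3}\zeta_3-\tfrac{153}{8}\right),\qquad
K_q=C_A\left(\tfrac{31}{6}-\tfrac{11}{6}\zeta_2\right)+C_F\left(\zeta_2-\tfrac12\right).\nonumber
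\end{align}

\subsection{Two loops}

At $f=0$ the weight depends only on the partonic content of the final state.
We can therefore use the massless cuts of ref.~\cite{GGG}, listed in appendix~\ref{app:cuts}.
At $\ell=0$,
\begin{align}
g_2&=u\,(T_{ggg}-T_{gg}T_g)+u^2\left(T_{gggg}-\tfrac12T_g^2\right)+r\,(T_{gq\bar q}-T_{gg}T_q)\nonumber\\
&\quad+S\,(T_{ggq\bar q}-T_gT_q)+r^2\left(T_{4q}-\tfrac12T_q^2\right)+n_le^{4x_q-2x_g}\,T_{\rm id}+\text{const},\nonumber\\
z_1\!\cdot\!\partial h_1&=z_1^g(uH_g-rH_q)+2z_1^q\,rH_q+z_1^f(uK_g+rK_q).
\label{eq:g2}
\end{align}
The constant makes $g_2$ vanish when all weights equal one and there is no veto.
Table~\ref{tab:poles} shows the double and simple poles of the difference.
By eqs.~\eqref{eq:V} and \eqref{eq:match}, the simple poles $v_1,\dots,v_4$ are the coefficients of $V_2^g$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & $1/\eta^2$ & $1/\eta$\\
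\midrule
$u$ & $C_A^2(\frac12\zeta_2-\frac{121}{18})+\frac{11}{9}C_An_f$ & $v_1=C_A^2(2\zeta_3-\frac{11}{6}\zeta_2-\frac{193}{27})-\frac16C_An_f$\\[3pt]
$u^2$ & $C_A^2(\frac{47}{9}-\zeta_2)$ & $v_2=C_A^2(\frac{20}{27}+\frac{11}{4}\zeta_2-\frac32\zeta_3)$\\[3pt]
$r$ & $\frac{23}{18}C_A-\frac19C_F$ & $v_3=C_A(\frac{13}{3}-3\zeta_2)+C_F(\frac{10}{3}\zeta_2-\frac{83}{27})$\\[3pt]
$S$ & $\frac19C_F-\frac{14}{9}C_A$ & $v_4=C_A(\frac{17}{6}\zeta_2-\frac{161}{54})+C_F(\frac{193}{54}-\frac{10}{3}\zeta_2)$\\[3pt]
$r^2$ & $-\frac19$ & $0$\\
\bottomrule
\end{tabular}
\caption{Double and simple poles of $g_2-z_1\!\cdot\!\partial h_1$ at $f=\ell=0$.}
\label{tab:poles}
\end{table}

The double poles determine $V_2^f$.
Differentiating the relation between bare and renormalized parameters gives, at $f=0$,
\begin{align}
2\eta z_2^g-\tfrac12C_Az_2^f-b_0z_1^g=V_2^g+z_1\!\cdot\!\partial V_1^g .
\end{align}
The $1/\eta$ term of this identity is
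\begin{align}
\tfrac14C_AV_2^f=2z_2^g\big|_{1/\eta^2}-b_0V_1^g-V_1\!\cdot\!\partial V_1^g .
\end{align}
The structures $r$ and $r^2$ and all $C_F$ terms cancel on the right-hand side, as they must for a soft dipole.

Unitarity gives two more checks, since the weight-independent terms must reproduce the virtual poles.
The coefficients of $u$ and $u^2$ in $V_2^f$, plus $n_f$ times that of $S$, add up to $(\frac{67}{9}-2\zeta_2)C_A-\frac{10}{9}n_f$.
This is the two-loop cusp anomalous dimension.
Likewise, $v_1+v_2+n_f(v_3+v_4)$ is the two-loop collinear anomalous dimension of the gluon \cite{BN2}.

The function $V_2^q$ is needed only at $u=1$, $x_q=f=0$.
There the veto removes the cut $\gamma^*\to q\bar qb\bar b$, whose simple pole is $C_F(\frac{407}{108}-\frac{11}{6}\zeta_2)/\eta$ \cite{GGG2}.
The term $z_1\!\cdot\!\partial h_1$ subtracts $1/(3\eta)$ times the finite part $C_F(\frac{19}{2}-7\zeta_2)$ of $T_\gamma$.
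This leaves $V_2^q=C_F(\frac{65}{108}+\frac12\zeta_2)(S-n_f)$.

Finally, the finite part of eq.~\eqref{eq:g2} at $u=1$ and $r=S=n_l$ gives
\begin{align}
h_2=C_A\left(\tfrac{9397}{324}-\tfrac{23}{2}\zeta_2-\tfrac{14}{9}\zeta_3\right)+C_F\left(\tfrac{16}{3}-2\zeta_3\right)
+n_f\left(\tfrac89\zeta_2-\tfrac{76}{81}\right)-\tfrac{169}{162}-\tfrac29\zeta_2 .
\label{eq:h2}
\end{align}

\subsection{The resummed width}

The power counting requires two more terms, of order $a^3$ and $a^2f$ in $df/dt$.
Their coefficients $c$ and $D$ are derived in appendices~\ref{app:c} and \ref{app:D}.
The evolution equations are then
\begin{align}
\frac{dx_g}{dt}&=\tfrac12C_Af+a\Big[-\tfrac{11}{6}C_A(u-1)+\tfrac13(r-n_f)
+\tfrac12\zeta_2C_A^2\,uf+\left(\tfrac59C_F-\tfrac{23}{36}C_A\right)rf\Big]\nonumber\\
&\quad+a^2\Big[v_1(u-1)+v_2(u^2-1)+v_3(r-n_f)+v_4(S-n_f)\Big],\nonumber\\
\frac{dx_q}{dt}&=\tfrac12C_Ff+aC_F\Big[-\tfrac32(u-1)
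+\Big(\left(\tfrac54-2\zeta_2\right)C_F+\left(\tfrac52\zeta_2-\tfrac32\right)C_A\Big)uf\Big]\nonumber\\
&\quad+a^2C_F\left(\tfrac{65}{108}+\tfrac12\zeta_2\right)(S-n_f),\nonumber\\
\frac{df}{dt}&=a\Big[2(u-1)-\tfrac14\zeta_2C_A^2\,uf^2\Big]+a^3c\,(S-n_f)\nonumber\\
&\quad+a^2\Big[6\zeta_2C_A(u-1)+\left(\tfrac{67}{9}-8\zeta_2\right)C_A(u^2-1)-\tfrac{10}{9}(S-n_f)+Df\Big],
\label{eq:rge}
\end{align}
with
\begin{align}
c&=C_A\left(\tfrac{35}{6}\zeta_2-\tfrac{11}{3}\zeta_3-\tfrac{917}{162}\right)+C_F\left(4\zeta_3-\tfrac{55}{12}\right)-\tfrac{2}{27}n_f,\label{eq:c}\\
D&=C_A^2\left(4\zeta_3-\tfrac{11}{6}\zeta_2-\tfrac16\right)
+S\left[C_A\left(\tfrac{35}{9}-\tfrac43\zeta_2\right)+C_F\left(\tfrac53\zeta_2-\tfrac{28}{9}\right)\right].\label{eq:D}
\end{align}
Their solution at $t=L$ gives the width,
\begin{align}
\Gamma^{C_1C_1}_{H\to b\bar b}=\Gamma^{C_1C_1}_{\rm had}\,
\Big[1-\exp\left(2x_g+ah_1+a^2h_2\right)\Big]_{\mu=m_H},
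\label{eq:master}
\end{align}
where $h_1$ is eq.~\eqref{eq:h1} at $\eta=0$ and $h_2$ is eq.~\eqref{eq:h2}.

It remains to fix the values at $\mu=m_b$, which contain no logarithms.
The constant in $P_1$ equals $H_q$, so $x_g(m_b)$ has no $\cO(a)$ term.
The value $x_q(m_b)=\cO(a^2)$ first affects the fifth tower, and we set it to zero.
Writing $x_g(m_b)=-Ya^2$ and $f(m_b)=-f_2a^2$, we find at $\mu=m_H$
\begin{align}
-f&=a^2\left[\tfrac13L^2-\tfrac{10}{9}L+f_2\right]+\cO(a^3),\nonumber\\
-x_g&=\tfrac13aL+a^2\left[\tfrac1{18}C_AL^3-\tfrac1{18}(5C_A+2n_l+1)L^2+\left(\tfrac12C_Af_2+v_3+v_4\right)L+Y\right]+\cO(a^3).
\end{align}
Inserted in eq.~\eqref{eq:master}, this reproduces every logarithmic term of eq.~\eqref{eq:P2} other than $C_AL$ with no free parameter.
The $C_AL$ term and the constant give
\begin{align}
f_2=\tfrac{28}{27},\qquad
Y=C_A\left(\tfrac{5}{36}\zeta_2+\tfrac{7}{18}\zeta_3-\tfrac{47}{27}\right)+\tfrac{15}{8}C_F+n_l\left(\tfrac49\zeta_2-\tfrac{31}{81}\right).
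\label{eq:bc}
\end{align}
The value of $f_2$ agrees with the known two-loop rapidity anomalous dimension from a massive quark loop \cite{BM,PSST}.
All leading-power logarithms of the massive three-loop calculation \cite{WWW26} are thus confirmed independently.
That calculation is needed as input only for $Y$.

\subsection{Expansion of the result}

After expansion in $\lambda$, each correction to $x_g$ obeys an equation of the form $Z''-Z=J$ in the variable $\sqrt{C_Aa}\,t$.
The source $J$ is a polynomial in this variable and in the lower orders.
Each tower is therefore a polynomial in $\tau$ and $e^{\pm\tau}$, where $\tau=\sqrt{C_Aa}\,L$ and $a=a(m_H)$.
With $\nu=2n_lC_F/(9C_A)$, the first two are
\begin{align}
P&=\frac23\sqrt{\frac{a}{C_A}}\sinh\tau-\frac73a
+\frac{a}{C_A}\Big[\frac{b_0}{6}\tau^2\cosh\tau+\Big(\frac{11C_A-10n_l-6}{36}+\nu\Big)\tau\sinh\tau\nonumber\\
&\quad-\Big(\frac{10}{9}C_A+\frac23b_0+2\nu\Big)(\cosh\tau-1)-\frac{(\cosh\tau-1)^2}{27}-\frac29\sinh^2\tau\Big]+\cO(\lambda^3).
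\end{align}
The first term is the double-logarithmic mean multiplicity \cite{MN}.
The last two terms in the bracket come from events with more than one pair.

The coefficients of all four towers follow from a simple recursion.
One writes $d/dt=\partial_L-(b_0a^2+b_1a^3)\partial_a$ in eq.~\eqref{eq:rge} and integrates polynomials in $L$ order by order in $a$.
At $\cO(\als^5)$ this gives
\begin{align}
P_3&=\tfrac{1}{180}C_A^2L^5+\left[\tfrac{23}{216}C_A^2-\tfrac{7}{108}C_A(n_l+2)+\tfrac1{54}C_Fn_l\right]L^4\nonumber\\
&+\Big[C_A^2\left(\tfrac{359}{324}-\tfrac89\zeta_2\right)+\tfrac16C_AC_F+\tfrac1{81}C_A(13n_l+71)
-\tfrac{10}{27}C_Fn_l+\tfrac{2}{27}(n_l+1)(n_l+2)\Big]L^3\nonumber\\
&+\Big[C_A^2\left(\tfrac{62}{9}\zeta_2+\tfrac23\zeta_3-\tfrac{2147}{216}\right)+C_AC_F\left(\tfrac12+2\zeta_3\right)
+C_An_l\left(\tfrac{16}{9}\zeta_2-\tfrac{215}{54}\right)\nonumber\\
&\qquad+C_A\left(\tfrac83\zeta_2-\tfrac{1589}{162}\right)+C_Fn_l\left(\tfrac{451}{162}-\tfrac49\zeta_2\right)-\tfrac76C_F
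-\tfrac{7}{27}(n_l+1)(n_l+3)\Big]L^2+\cO(L).
\end{align}
Table~\ref{tab:Pk} continues the expansion through $\cO(\als^7)$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$k$ & order in the width & $L^{2k-1}$ & $L^{2k-2}$ & $L^{2k-3}$ & $L^{2k-4}$\\
\midrule
1 & $\als^3$ & $2/3$ & $-7/3$ & -- & --\\
2 & $\als^4$ & $1/3$ & $-2.8889$ & $16.229$ & $-30.970$\\
3 & $\als^5$ & $1/20$ & $-0.10957$ & $2.2819$ & $2.723$\\
4 & $\als^6$ & $1/280$ & $0.05586$ & $1.1111$ & $2.575$\\
5 & $\als^7$ & $1/6720$ & $-0.002505$ & $0.5314$ & $-0.0705$\\
\bottomrule
\end{tabular}
\caption{The four highest logarithms of $P_k$ for $C_A=3$, $C_F=4/3$ and $n_l=4$.}
\label{tab:Pk}
\end{table}

\section{Numerical results}
\label{sec:num}

We take the inputs of ref.~\cite{CCGN}: $m_H=125.13$~GeV, $m_b=4.92$~GeV and $\als(m_H)=0.11253$.
Then $L=6.472$, and eq.~\eqref{eq:had} gives $\Gamma^{C_1C_1}_{\rm had}=0.340$~MeV.
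The numbers in this section were evaluated by hand and are meant as estimates.

Table~\ref{tab:num} shows the product of eq.~\eqref{eq:had} and table~\ref{tab:Pk}, order by order.
The first two orders differ from the exact values by power corrections.
The $\cO(\als^5)$ term is about $0.6$ times the $\cO(\als^4)$ term.
This is in line with the ratio of about one half reported in ref.~\cite{CCGN}.
The comparison is only rough, because that ratio refers to the $\overline{\rm MS}$ mass and includes the lower powers of $L$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
$\Gamma^{C_1C_1}_{H\to b\bar b}$ [MeV] & $\cO(\als^3)$ & $\cO(\als^4)$ & $\cO(\als^5)$ & $\cO(\als^6)$\\
\midrule
four towers of $P$ & 0.0065 & 0.0067 & 0.0041 & 0.0018\\
full mass dependence \cite{CCGN} & 0.0066 & 0.0069 & & \\
\bottomrule
\end{tabular}
\caption{Contributions to the $C_1C_1$ channel with the pole mass and $\mu=m_H$.}
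\label{tab:num}
\end{table}

The coupling nearly doubles between $m_H$ and $m_b$, so it is preferable to leave eq.~\eqref{eq:rge} unexpanded.
We integrate it with two-loop running in four classical Runge--Kutta steps.
At $t=0,L/4,\dots,L$ this gives $-x_g=0.0009$, $0.0210$, $0.0334$, $0.0445$ and $0.0573$.
The other final values are $-x_q=0.0088$ and $-f=0.0054$.
Hence
\begin{align}
P\simeq0.070,\qquad \Gamma^{C_1C_1}_{H\to b\bar b}\simeq0.024~{\rm MeV}.
\end{align}
The $\overline{\rm MS}$ result through $\cO(\als^4)$ is $0.0177$~MeV \cite{WWW26,CCGN}.
Replacing it by the resummed value moves the total width of ref.~\cite{CCGN} from $2.433$~MeV to about $2.439$~MeV.
This shift is as large as the scale uncertainty of $0.006$~MeV quoted there.

Summing only the entries of table~\ref{tab:Pk} gives instead $P\simeq0.059$, or $0.020$~MeV.
The two evaluations differ mainly by the fifth and lower towers, which eq.~\eqref{eq:rge} generates only in part.
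They correspond to increases of the total width by $0.26\%$ and $0.09\%$.
This spread indicates the size of the terms that we do not control; it is not a full error analysis.

\section{Conclusion}
\label{sec:con}

We have resummed the four highest towers of bottom-mass logarithms in the $C_1C_1$ channel of $H\to b\bar b$.
At this accuracy the veto on bottom quarks is described by three parameters, and their nonlinear evolution accounts for any number of bottom pairs.
The result reproduces the known leading-power logarithms at $\cO(\als^4)$ and predicts four coefficients at each higher order.
The terms beyond $\cO(\als^4)$ increase the width by an estimated $0.1$--$0.3\%$.

We have not determined the fifth tower, which starts with the single logarithm at $\cO(\als^5)$ and needs, among other terms, the three-loop value of $f(m_b)$.
The power-suppressed logarithms, including those of the $C_1C_2$ channel, arise from soft quark exchange and require a different factorization.

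\appendix

\section{Massless cuts}
\label{app:cuts}

The following are the renormalized cuts of ref.~\cite{GGG}, eqs.~(3.3), (5.1), (5.2) and (5.9)--(5.11), relative to the Born rate at $\mu=m_H$.
The cut $T_{gg}$ multiplies $a$ and the others multiply $a^2$.
Sums over final-state flavours have been removed, and $1/N_c=C_A-2C_F$.
\begin{align}
T_{gg}&=C_A\Big[-\frac2{\eta^2}+\frac{11}{3\eta}+7\zeta_2+\left(2-\tfrac{14}{3}\zeta_3\right)\eta\Big]-\frac{2n_f}{3\eta},\nonumber\\
T_{ggg}&=C_A^2\Big[-\frac{9}{2\eta^4}+\frac{121}{6\eta^3}+\frac{\frac{71}{2}\zeta_2-\frac{170}{3}}{\eta^2}
+\frac{\frac{23195}{108}-\frac{341}{3}\zeta_2-72\zeta_3}{\eta}\Big]\nonumber\\
&\quad+C_An_f\Big[-\frac2{\eta^3}+\frac{11}{3\eta^2}+\frac{7\zeta_2-\frac{37}{3}}{\eta}\Big]+\cO(1),\nonumber\\
T_{gggg}&=C_A^2\Big[\frac{5}{2\eta^4}-\frac{121}{12\eta^3}+\frac{\frac{436}{9}-22\zeta_2}{\eta^2}
+\frac{\frac{1067}{12}\zeta_2+\frac{379}{6}\zeta_3-\frac{23455}{108}}{\eta}\Big]+\cO(1),\nonumber\\
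T_{gq\bar q}&=C_A\Big[-\frac{4}{3\eta^3}+\frac{25}{3\eta^2}+\frac{\frac{32}{3}\zeta_2-\frac{805}{27}}{\eta}
+\tfrac{2926}{27}-\tfrac{947}{18}\zeta_2-\tfrac{188}{9}\zeta_3\Big]\nonumber\\
&\quad+\frac1{N_c}\Big[\frac1{3\eta^3}-\frac{41}{18\eta^2}+\frac{\frac{325}{27}-3\zeta_2}{\eta}
-\tfrac{18457}{324}+\tfrac{41}{2}\zeta_2+\tfrac{74}{9}\zeta_3\Big]\nonumber\\
&\quad+n_f\Big[-\frac4{9\eta^2}+\frac7{9\eta}+\tfrac{85}{162}+\tfrac13\zeta_2\Big],\nonumber\\
T_{ggq\bar q}&=C_A\Big[\frac3{2\eta^3}-\frac{155}{18\eta^2}+\frac{\frac{523}{12}-\frac{79}{6}\zeta_2}{\eta}
-\tfrac{16579}{81}+\tfrac{1385}{18}\zeta_2+37\zeta_3\Big]\nonumber\\
&\quad+\frac1{N_c}\Big[-\frac1{3\eta^3}+\frac{41}{18\eta^2}+\frac{3\zeta_2-\frac{1327}{108}}{\eta}
+\tfrac{4864}{81}-\tfrac{41}{2}\zeta_2-\tfrac{86}{9}\zeta_3\Big],\nonumber\\
T_{4q}&=\frac1{9\eta^2}-\frac7{9\eta}+\tfrac{677}{162}-\zeta_2,\qquad
T_{\rm id}=\frac1{N_c}\left(\tfrac13\zeta_3-\tfrac5{12}\right).
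\end{align}

\section{The three-loop coefficient $c$}
\label{app:c}

A three-loop soft web contains at most one real quark pair.
Hence $V_3^f=c\,(S-n_f)$ at $u=1$ and $f=0$, and $c$ can be read off from the evolution without veto, linearized about $\xi=0$.
We relate it to the pole at $N=1$ of the timelike anomalous dimension $\gamma^T_{qq}(N)$, the Mellin moment of the splitting function.
The underlying mixing mechanism is that of ref.~\cite{CCSZ}, and the use of $d$-dimensional poles follows ref.~\cite{KVY}.

Set $N=1+\omega$ and $h=\omega/2$, and replace the parton numbers by $N_i(\omega)=\sum(2E/\mu)^\omega$.
Consider a soft massless particle of energy $E$, with rapidity $y$ and transverse momentum $k_T$ relative to the dipole $ij$.
With $\langle\cdots\rangle$ the azimuthal average, define by analytic continuation in $\omega$
\begin{align}
W=-\frac1\kappa\sum_{i<j}\bT_i\!\cdot\!\bT_j\int dy\,\Big\langle\Big(\frac{2E}{k_T}\Big)^{\omega}\Big\rangle,\qquad
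\kappa=\frac{\Gamma^2(1-h)\,\Gamma(1+\eta+2h)\,\Gamma(1+\eta)}{\Gamma(1-2h)\,\Gamma^2(1+\eta+h)}.
\end{align}
For a small opening angle $\theta$, the integral is a massless one-loop bubble in $d-2$ dimensions and equals $-\kappa\,(\theta^2/4)^{-h}/h$.
The combination $W+(C_AN_g+C_FN_q)/\omega$ is regular at $\omega=0$ and reduces to $\Lambda$ there.
We subtract minimally for $|\omega|\ll|\eta|$, which continues the scheme of section~\ref{sec:frame} to $\omega\neq0$.

The coefficients $n=(n_g,n_q)$ of $N_i(\omega)$ and $\phi$ of $W$ evolve as
\begin{align}
\dot n=(h+\mathsf A)\,n+\mathsf B\,\phi,\qquad \dot\phi=\mathsf C\,n+\mathsf D\,\phi ,
\label{eq:lin}
\end{align}
where the dot is $d/dt$.
Numerical subscripts will denote the order in $a$.
Regularity in the $\Lambda$ basis implies that $\mathsf C$ and $\mathsf A^{qq}-C_F\mathsf C^q/\omega$ are regular at $\omega=0$.
Moreover $\mathsf C_1^q=0$, and $\mathsf C_3^q=2n_fc$ at $\omega=0$.

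To recover ordinary mass factorization, put $\phi=Rn$. Then
\begin{align}
\dot R+hR=\mathsf C+\mathsf DR-R\mathsf A-R\mathsf BR ,
\label{eq:riccati}
\end{align}
and $n$ evolves with $h+\mathsf A+\mathsf BR$.
The first orders are
\begin{align}
R_1=\frac{\mathsf C_1}{h+\eta},\qquad R_2^q=\frac{\mathsf C_2^q-R_1^g\gamma_0}{h+2\eta},\qquad
\gamma_0\equiv\mathsf A_1^{gq}=n_f\Big[\frac1{1+\omega}-\frac2{2+\omega}+\frac2{3+\omega}\Big].
\end{align}
The $\overline{\rm MS}$ matrix is $\gamma^T=U^{-1}[(\mathsf A+\mathsf BR)U-\dot U]$, where $U$ is regular at $\eta=0$ and removes the dependence on $\eta$.
This condition gives $U=1-a^2\mathsf B_1\mathsf C_1/(2h^2)+\dots$ at $\eta=0$.
Using $\mathsf C_1^q=0$, the third order is
\begin{align}
\gamma^T_{qq,3}=\frac{2n_fC_Fc}{\omega}+\mathsf B_1^q\Big[\frac{\mathsf C_2^q}{h}-\frac{\mathsf C_1^g\gamma_0}{2h^2}\Big]+\text{regular}.
\label{eq:gT3}
\end{align}

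The three entries in eq.~\eqref{eq:gT3} are residues of simple integrals.
The collinear splitting $q\to qg$ gives $W$ a pole at $\eta=h$.
A soft gluon gives $N_g(\omega)$ a pole at $\eta=-h$.
Their residues are
\begin{align}
\mathsf B_1^q=-\frac{C_AC_F}{\omega}\,\cN\big|_{\eta=h}\int_0^1dz\,(z\bar z)^\omega\Big[\frac{2\bar z}{z}+(1+h)z\Big],\qquad
\mathsf C_1^g=2\cN\kappa\big|_{\eta=-h}.
\end{align}

For $\mathsf C_2^q$ we need the inclusive spectrum of soft quarks.
Let the pair have light-cone components $\alpha_i,\beta_i$ along the dipole, with $\alpha_i\beta_i=k_{Ti}^2$, sums $\alpha,\beta$ and invariant mass $M$.
Per unit colour charge, the squared current is $4g^2/k_T^2$ for a gluon.
For one quark flavour it is \cite{CG1}
\begin{align}
\frac{4g^4}{M^4}\Big[\frac{M^2}{\alpha\beta}-\Big(\frac{\alpha_1}{\alpha}-\frac{\beta_1}{\beta}\Big)^2\Big].
\label{eq:pair}
\end{align}
We integrate over $q_2$ at $\alpha_1=\beta_1=1$ with the identity
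\begin{align}
\frac{\delta(q_2^2)}{M^{2m}}=\int_0^\infty dx\,x^{m-1}\,\delta^{(m)}\big((q_2-xq_1)^2\big),\qquad m=1,2.
\end{align}
After the shift $q_2\to q_2+xq_1$, the integrals factorize into beta functions, and the $1/\alpha^2$ and $1/\beta^2$ terms are scaleless.
The two terms of eq.~\eqref{eq:pair} give $2g^4\pi^{1+\eta}\Gamma(\eta)\Gamma^2(1-\eta)$ times $1/(1-2\eta)$ and $-1/(3-2\eta)$.
The density of quarks and antiquarks is therefore $a^2w\,(k_T^2/\mu^2)^{2\eta}\,dy\,dk_T^2/k_T^2$, with
\begin{align}
w=\frac{4n_f}{\eta}\,\frac{e^{-2\eta\gamma_E}\,\Gamma^2(1-\eta)}{(1-2\eta)(3-2\eta)}.
\end{align}
The resulting pole $\kappa w/(2\eta+h)$ must match the counterterm $(\mathsf C_2^q+\mathsf C_1^g\gamma_0/\eta)/(2\eta+h)$ implied by eq.~\eqref{eq:lin}. Thus
\begin{align}
\mathsf C_2^q=\kappa w\big|_{\eta=-h/2}+2\,\mathsf C_1^g\gamma_0/h .
\end{align}
At $\omega=0$ this equals $-\frac{20}{9}n_f$, in agreement with eq.~\eqref{eq:rge}.

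The bracket in eq.~\eqref{eq:gT3} now expands to
\begin{align}
\frac{2n_f}{\omega^2}\Big[-\tfrac43-\tfrac79\omega+\left(\tfrac{163}{54}-\tfrac56\zeta_2\right)\omega^2
+\left(\tfrac{55}{72}\zeta_2+\tfrac89\zeta_3-\tfrac{1429}{324}\right)\omega^3+\dots\Big],
\end{align}
and the poles of $\gamma^T_{qq,3}$ are
\begin{align}
\frac{2n_fC_Fc}{\omega}+C_AC_Fn_f\Big[\frac{16}{3\omega^4}-\frac{8}{9\omega^3}-\frac{\frac{155}{27}+\frac83\zeta_2}{\omega^2}
+\frac{\frac{1168}{81}-\frac{41}{9}\zeta_2+\frac{22}{3}\zeta_3}{\omega}\Big].
\label{eq:poles}
\end{align}
The known three-loop splitting function follows from eq.~(11) of ref.~\cite{MV} and the spacelike result of ref.~\cite{VMV}.
As the coefficient of $(\als/4\pi)^3=a^3/8$, its small-$x$ limit is
\begin{align}
xP^{(2)T}_{qq}&\to C_AC_Fn_f\left[-\tfrac{64}{9}\log^3x-\tfrac{32}{9}\log^2x+\tfrac{8}{27}(155+72\zeta_2)\log x+\tfrac{2008}{81}+\tfrac{512}{9}\zeta_2\right]\nonumber\\
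&\quad+C_F^2n_f\left(64\zeta_3-\tfrac{220}{3}\right)-\tfrac{32}{27}C_Fn_f^2 .
\end{align}
The Mellin transform of $\log^kx/x$ is $(-1)^kk!/\omega^{k+1}$.
The three higher poles of eq.~\eqref{eq:poles} agree with this result, which tests the construction at three loops.
The simple pole gives eq.~\eqref{eq:c}.

\section{The two-loop coefficient $D$}
\label{app:D}

\paragraph{Gluonic part.}
Set $n_f=0$ and absorb $C_A$ into $a$.
At the value of $\eta$ for which $\dot a=0$, eq.~\eqref{eq:riccati} says that $\phi=Rn$ is an eigenvector of eq.~\eqref{eq:lin}, with eigenvalue $h+\gamma^T$.
The characteristic polynomial is regular in $\omega$.
Its two roots $\gamma_\pm$ at $\omega=0$ are therefore the two branches of the resummed $\gamma^T(1)$.
By reciprocity \cite{DMS,BK} they solve $\gamma=\gamma^S(1+2\gamma)$.

Since $\gamma\sim\sqrt a$, we need the following terms of the spacelike gluon anomalous dimension.
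The first three orders come from the splitting functions \cite{VMV} and the last from the BFKL equation \cite{Jar}:
\begin{align}
\gamma^S(1+\omega)&=a\Big[\frac2\omega-\tfrac{11}{6}+\left(\tfrac{67}{18}-2\zeta_2\right)\omega+\left(2\zeta_3-\tfrac{413}{108}\right)\omega^2\Big]
+a^2\left[\tfrac{1643}{54}-\tfrac{22}{3}\zeta_2-8\zeta_3\right]\nonumber\\
&\quad+\frac{a^3}{\omega^2}\left[\tfrac{22}{3}\zeta_2+4\zeta_3-\tfrac{790}{27}\right]+32\zeta_3\frac{a^4}{\omega^4}+\dots
\end{align}
Solving iteratively from $\gamma_\pm=\pm\sqrt a$ gives, through $\cO(a^2)$,
\begin{align}
\gamma_+\gamma_-=-a-\left(\tfrac{67}{9}-4\zeta_2\right)a^2,\qquad
\gamma_++\gamma_-=-\tfrac{11}{6}a+\left(\tfrac{11}{6}\zeta_2+3\zeta_3-\tfrac{35}{6}\right)a^2 .
\end{align}
The product agrees with the determinant of the linearized eq.~\eqref{eq:rge}, which is a check.
The trace of that system is $-\frac{11}{6}a+(v_1+2v_2+D)a^2$.
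Equating it to the sum gives the $C_A^2$ term of eq.~\eqref{eq:D}.

\paragraph{Quark part.}
The counterterm of $f$ does not depend on the hard process.
We may therefore compute it from the soft emissions of one dipole per unit rapidity, with the cutoff $\alpha\beta<\mu^2$ on their total momentum.
At one loop this gives $2\cN(u/\sigma-1/\eta)$.
Its finite part is $\hat h_1=\zeta_2[\eta-u(\eta-C_Af/2)]+\dots$.

A soft quark pair changes $\Lambda$ on average by
\begin{align}
\frac{C_A}{4}\log\frac{k_{T1}^2k_{T2}^2}{\mu^4}+\Big(C_F-\frac{C_A}2\Big)\log\frac{M^2}{\mu^2}.
\end{align}
Let $\chi=M^2/(\alpha\beta)$ and $z=\alpha_1/\alpha$.
To first order in $f$, the symmetry $\alpha_i\leftrightarrow\beta_i$ allows the replacement $k_{T1}^2k_{T2}^2\to(z\bar z\,\alpha\beta)^2$.
Averaging eq.~\eqref{eq:pair} over the azimuth of the pair then gives
\begin{align}
&\frac{S\cN^2}{\sigma+\rho}\int_0^1d\chi\,\chi^{\rho-1}(1-\chi)^\eta\int_0^1dz\,(z\bar z)^\sigma
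\Big[(1-\chi)\Big(1-\frac{2z\bar z}{1+\eta}\Big)+4\chi z\bar z\Big]\nonumber\\
&\qquad=\frac{S\cN^2}{\sigma+\rho}\Big[\frac p\rho+\frac{\sigma-\eta}{3}-\frac23\zeta_2\eta+\dots\Big],
\end{align}
with $p$ from eq.~\eqref{eq:T}.
The coefficient of $f/\eta$ in this expression is
\begin{align}
S\left[C_A\left(\tfrac{35}{18}-\tfrac23\zeta_2\right)+C_F\left(\tfrac76\zeta_2-\tfrac{14}{9}\right)\right].
\end{align}

Two further terms contribute to the same coefficient.
The quark part of $z_1^g$ is $(r/\rho-n_f/\eta)/3$ to the accuracy needed, so the subtraction $-z_1\!\cdot\!\partial\hat h_1$ adds $-\frac13\zeta_2C_FS+\frac16\zeta_2C_An_f$ at $u=1$.
The coupling counterterm $2b_0u\,\cN/(\eta\sigma)$ adds $-\frac16\zeta_2C_An_f$.
By eq.~\eqref{eq:V}, twice the sum of the three contributions is the term proportional to $S$ in eq.~\eqref{eq:D}.

\begin{thebibliography}{99}
\bibitem{WWW26} J.~Wang, X.~Wang and Y.~Wang, \emph{Higgs boson decay to massive bottom quarks at order $\als^4$ induced by top-quark Yukawa couplings}, arXiv:2603.18576.
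\bibitem{CCGN} L.~Chen, X.~Chen, X.~Guan and M.~Niggetiedt, \emph{Higgs decays to $b$-quarks through $\cO(\als^4)$ and $b$-mass effects}, arXiv:2612.09776.
\bibitem{BCK} P.A.~Baikov, K.G.~Chetyrkin and J.H.~K\"uhn, Phys. Rev. Lett. 96 (2006) 012003, hep-ph/0511063.
\bibitem{Herzog} F.~Herzog, B.~Ruijl, T.~Ueda, J.A.M.~Vermaseren and A.~Vogt, arXiv:1707.01044.
\bibitem{WWW24} J.~Wang, X.~Wang and Y.~Wang, arXiv:2411.07493.
\bibitem{MN} A.H.~Mueller and P.~Nason, Phys. Lett. B 157 (1985) 226; M.L.~Mangano and P.~Nason, Phys. Lett. B 285 (1992) 160.
\bibitem{Seymour} M.H.~Seymour, Nucl. Phys. B 436 (1995) 163; D.J.~Miller and M.H.~Seymour, hep-ph/9805414.
\bibitem{KVY} A.~Vogt, arXiv:1108.2993; C.-H.~Kom, A.~Vogt and K.~Yeats, arXiv:1207.5631.
\bibitem{CCSZ} C.-H.~Chang, H.~Chen, D.~Simmons-Duffin and H.X.~Zhu, \emph{Seeing through the confinement screen: DGLAP/BFKL mixing and light-ray matching in QCD}, arXiv:2506.06431.
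\bibitem{Det1} \emph{Two-loop renormalization of light-ray number detectors and one-point multiplicity correlators}, arXiv:2612.44706.
\bibitem{Det2} \emph{High-order resummation of hadron multiplicity through DGLAP-BFKL mixing}, arXiv:2612.50861.
\bibitem{DKMT} Yu.L.~Dokshitzer, V.A.~Khoze, A.H.~Mueller and S.I.~Troyan, \emph{Basics of Perturbative QCD}, Editions Fronti\`eres (1991).
\bibitem{MM} A.~Mitov and S.~Moch, hep-ph/0612149.
\bibitem{BM} T.~Becher and K.~Melnikov, arXiv:0704.3582.
\bibitem{ADG} B.~Andersson, P.~Dahlqvist and G.~Gustafson, Phys. Lett. B 214 (1988) 604.
\bibitem{DMS} Yu.L.~Dokshitzer, G.~Marchesini and G.P.~Salam, Phys. Lett. B 634 (2006) 504, hep-ph/0511302.
\bibitem{BK} B.~Basso and G.P.~Korchemsky, hep-th/0612247.
\bibitem{BC} P.A.~Baikov and K.G.~Chetyrkin, Phys. Rev. Lett. 97 (2006) 061803, hep-ph/0604194.
\bibitem{DSW} J.~Davies, M.~Steinhauser and D.~Wellmann, arXiv:1703.02988.
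\bibitem{BS} M.~Beneke and V.A.~Smirnov, hep-ph/9711391.
\bibitem{BN} T.~Becher and M.~Neubert, arXiv:1007.4005.
\bibitem{CG1} S.~Catani and M.~Grazzini, hep-ph/9908523.
\bibitem{CG2} S.~Catani and M.~Grazzini, hep-ph/0007142.
\bibitem{GGG} A.~Gehrmann-De Ridder, T.~Gehrmann and E.W.N.~Glover, \emph{Gluon-gluon antenna functions from Higgs boson decay}, hep-ph/0502110.
\bibitem{BN2} T.~Becher and M.~Neubert, arXiv:0903.1126.
\bibitem{GGG2} A.~Gehrmann-De Ridder, T.~Gehrmann and E.W.N.~Glover, hep-ph/0403057.
\bibitem{PSST} P.~Pietrulewicz, D.~Samitz, A.~Spiering and F.J.~Tackmann, arXiv:1703.09702.
\bibitem{MV} S.~Moch and A.~Vogt, \emph{On third-order timelike splitting functions and top-mediated Higgs decay into hadrons}, arXiv:0709.3899.
\bibitem{VMV} A.~Vogt, S.~Moch and J.A.M.~Vermaseren, Nucl. Phys. B 691 (2004) 129, hep-ph/0404111.
\bibitem{Jar} T.~Jaroszewicz, Phys. Lett. B 116 (1982) 291.
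\end{thebibliography}

\end{document}
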